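\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Polynomial identities of the unperturbed diluted spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Stochastic stability states that finitely many extra interactions do
not change the quenched state of a large spin glass. Assuming this property for
multi-spin interactions of any strength, Sollich and Barra derived a family of
linear identities for the multi-overlaps of the Viana-Bray model. We prove both
the assumption and the identities, at every connectivity, temperature and
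uniform field, and for any coupling distribution. No term is added to the
Hamiltonian and no parameter is averaged over. The identities hold in a larger
family, in which a power of one multi-overlap is replaced by any symmetric
function of the multi-overlaps that respects the spin flip symmetry of the
model. They follow from a structure theorem: up to this symmetry, every limit of
the quenched state is a mixture of states that obey the M\'ezard-Parisi ansatz.
Earlier proofs of this ansatz apply to perturbed Hamiltonians.
\end{abstract}

\section{Introduction}

The identities of Aizenman and Contucci (AC) \cite{ac} and of Ghirlanda and
Guerra (GG) \cite{gg} are the main link between the thermodynamics of a spin
glass and the geometry of its states; in particular, the full set of GG
identities implies ultrametricity \cite{ultra}. For Gaussian models they were
first proved on average over the temperature \cite{gg,cg} and later at fixed
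parameters \cite{chatterjee}. Recently Aronow and Lopatto obtained the full GG
identities for mixed even $p$-spin models, including the
Sherrington-Kirkpatrick model \cite{al}.

In the diluted model of Viana and Bray (VB) \cite{vb} one has to control
overlaps among any number of replicas. Identities for these were derived in
\cite{flt,bd,df}. Sollich and Barra \cite{sb} observed that such derivations
naturally yield a single series in $\tanh\beta$, whose terms cannot be
separated because they depend on $\beta$ themselves. They obtained separate
identities, for every even number of replicas and every even power, by assuming
stability under multi-spin perturbations at an independent temperature. They
left a rigorous proof as an open problem.

Since then the theory of \emph{perturbed} diluted models has advanced a great
deal. Panchenko proved the M\'ezard-Parisi (MP) ansatz \cite{mp} for states with
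finitely many steps of replica symmetry breaking \cite{finite}, and the MP
formula for the free energy was established in \cite{oai,formula}. The strongest
structural result that we know is \cite{fds}: a small perturbation enforces the
Franz-De Sanctis identities, and these characterize the limits of MP spin
distributions. This does not settle the problem posed in \cite{sb}, because a
perturbation that is invisible in the free energy can change the distribution
of the overlaps \cite{ak}.

Here we work with the unperturbed model. We prove that it is stable under every
perturbation involving finitely many random sites, that it satisfies the
identities of \cite{sb} and a larger family, and that its limiting states are
mixtures of those described in \cite{fds}. The starting point is that a sparse
random graph already contains a macroscopic and fluctuating number of copies of
each finite tree, so that one more copy cannot be detected. This gives stability
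under trees, and with it the separation of the orders in $\tanh\beta$. The main
work is to go from trees to general interactions. We attach to each set of
replicas a profile of tree observables, and show that this profile determines
the profiles of the subsets. It then follows, by induction on the number of
replicas, that all multi-overlaps are functions of one ultrametric array.

Several tools are borrowed. Conditioning on tree-like neighbourhoods is standard
for random graphs, see for instance \cite{cps}. From Panchenko's work we take
the use of a Poisson reservoir of cavity factors \cite{spins}, the combination
of many overlaps into one \cite{multi,fds}, the comparison of barycentres
\cite{ultra}, the exchangeability of sibling clusters \cite{heps}, and the
organization of the induction by number of replicas \cite{formula}.

\section{Model, notations and results}

\subsection{The Viana-Bray model}

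For $\sigma\in\{-1,+1\}^N$ let
\[
H_N(\sigma)=-\sum_{\nu=1}^{P_{\alpha N}}J_\nu\sigma_{i_\nu}\sigma_{j_\nu}
-h\sum_{i=1}^N\sigma_i .
\]
Here $P_{\alpha N}$ is Poisson with mean $\alpha N$, the sites $i_\nu,j_\nu$
are uniform on $[N]=\{1,\ldots,N\}$, the $J_\nu$ are copies of a real random
variable $J$, and all of these are independent. We fix $\alpha>0$,
$h\in\mathbb{R}$ and an inverse temperature $0<\beta<\infty$, and assume only
that $J$ is not almost surely zero. The model in \cite{sb} has $J=\pm1$ and
$h=0$. As in that paper, $\omega$ is the Gibbs average, $\Omega$ is its product
over replicas $\sigma^1,\sigma^2,\ldots$, the disorder average is $\mathbb{E}$,
and $\la\cdot\ra=\mathbb{E}\Omega(\cdot)$.

The multi-overlap of a finite set $T$ of replicas is
\[
q_T=\frac1N\sum_{i=1}^N\prod_{a\in T}\sigma_i^a .
\]
An \emph{observable of $s$ replicas} is a continuous function of
$(q_T)_{T\subseteq[s]}$. When $h=0$ we also require it to be invariant under the
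flip of any one replica $a$, which changes the sign of all $q_T$ with $a\in T$.
For polynomials this is the condition of being ``filled'' in \cite{sb}. We write
$S\cup b$ and $S\setminus a$ for the addition and removal of one replica.

\subsection{Perturbations and their expansion}

Let $w(\sigma)$ be a positive random function, independent of the disorder. For
a function $F$ of $s$ replicas, the perturbed average is
\[
\la F\ra_w=\mathbb{E}\,
\frac{\Omega\bigl(F\prod_{a\le s}w(\sigma^a)\bigr)}{\omega(w)^s}.
\]
If $K$ is a symmetric function of $m$ replicas, and $K(T)$ is its value on the
replicas in $T$, put
\begin{equation}\label{C}
C_s[K]=\sum_{l=0}^m(-1)^l\binom{s+l-1}{l}
\sum_{D\subseteq[s],\ |D|=m-l}K\bigl(D\cup\{s+1,\ldots,s+l\}\bigr).
\end{equation}
The factor $C_s^{(m,n)}$ of \cite{sb} is $C_s[q_{1\ldots m}^n]$. Suppose that
$w=1+u$ with $|u|\le\gamma<1$. Expanding $(1+\omega(u))^{-s}$ and writing
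$\omega(u)^l$ with $l$ new replicas gives
\begin{equation}\label{expansion}
\la F\ra_w=\la F\ra+\sum_{m\ge1}\la F\,C_s[K_m]\ra,\qquad
K_m=\mathbb{E}_u\prod_{a\le m}u(\sigma^a).
\end{equation}
The series is dominated, uniformly in $N$, by the power series of
$\|F\|_\infty(1+\gamma)^s(1-\gamma)^{-s}$.

\subsection{Statement of the results}

\begin{theorem}\label{main}
For every $\alpha,\beta,h$ and $J$ as above, and every observable $F$ of
$s\ge1$ replicas, the following hold.

(a) For every symmetric observable $K$ of $m\ge1$ replicas,
$\lim_{N\to\infty}\la F\,C_s[K]\ra=0$.

(b) Let $f$ be any positive function on $\{-1,+1\}^k$ and let
$w=f(\sigma_{i_1},\ldots,\sigma_{i_k})$, with independent uniform sites. Then
$\lim_{N\to\infty}(\la F\ra_w-\la F\ra)=0$.
\end{theorem}

To describe the limiting states, call $R=(R_{ab})_{a,b\ge1}$ a \emph{GG array}
if it is symmetric and positive semidefinite with unit diagonal, its law is
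invariant under permutations of the replicas, and for all $s\ge1$
\begin{equation}\label{GG}
\P(R_{1,s+1}\in\cdot\mid R_{[s]})
=\frac1s\Bigl(\P(R_{12}\in\cdot)+\sum_{b=2}^s\delta_{R_{1b}}\Bigr).
\end{equation}
Here $R_S=(R_{ab})_{a,b\in S}$. We use the following known fact: for a GG array,
almost surely
\begin{equation}\label{known}
R_{12}\ge0,\qquad R_{12}\ge\min(R_{13},R_{23}).
\end{equation}
These are Talagrand's positivity principle and Panchenko's ultrametricity
theorem \cite{ultra}, applied to the Dovbysh-Sudakov representation of $R$; see
\cite[Chapters 1 and 2]{book}.

We call a joint law of $R$ and $(q_T)$ \emph{reproducible} if it is invariant
under permutations of the replicas, $R$ is a GG array, and each $q_T$ is almost
surely a nonrandom Borel function of $R_T$.

\begin{theorem}\label{structure}
Every sequence of sizes $N\to\infty$ has a subsequence along which
$\la F\ra\to\E F$ for all observables $F$, where $\E$ is the expectation under a
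mixture of reproducible laws.
\end{theorem}

This can also be expressed in terms of spins. Let $(X_i^a)$ be an array of
signs, separately exchangeable in sites $i$ and replicas $a$. Its rows $X^a$ are
independent given their de Finetti measure, and we denote this conditional
average by $\Omega$. The Franz-De Sanctis identities, in the form of \cite{fds},
state that
\begin{equation}\label{FdS}
\E\,\frac{\Omega\bigl(F\,\varphi(X_I^1)\prod_{a\le s}g(X_I^a)\bigr)}
{\Omega(g(X_I^1))^s}
=\E F\cdot\E\,\frac{\Omega(\varphi(X_I^1)g(X_I^1))}{\Omega(g(X_I^1))}
\end{equation}
for all finite sets $I$ of sites, all functions $\varphi$ and $g>0$ on
$\{-1,+1\}^I$, and all functions $F$ of the first $s$ rows at finitely many
sites outside $I$. By \cite[Theorem 1.1]{fds}, they hold if and only if the law
of $X$ is a weak limit of finite-depth MP spin distributions.

\begin{corollary}\label{spins}
Every subsequential limit in law of $(\sigma_i^a)$ under $\la\cdot\ra$ is a
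mixture of laws satisfying (\ref{FdS}), and hence of weak limits of MP spin
distributions. If $h=0$, each row of this mixture is to be multiplied by an
independent fair sign.
\end{corollary}

The theorem of \cite{fds} is used only for the ``hence'' in this corollary.

\section{Identities from ``native'' stochastic stability}

We begin with the perturbations that the graph supplies by itself. Take a finite
tree with vertex set $V$ and finitely many \emph{legs}. A leg $\ell$ joins a
vertex $x(\ell)\in V$ to an independent uniform site $i_\ell\in[N]$. Given real
couplings $\gamma$ and fields $\eta$, the weight of the tree is
\begin{equation}\label{tree}
w(\sigma)=\sum_{\tau\in\{-1,+1\}^V}\exp\Bigl(\sum_{xy}\gamma_{xy}\tau_x\tau_y
+\sum_\ell\gamma_\ell\tau_{x(\ell)}\sigma_{i_\ell}+\sum_x\eta_x\tau_x\Bigr).
\end{equation}
Once a root is chosen, $w_\pm$ denotes the part of the sum with root spin
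$\pm1$.

\begin{lemma}\label{trees}
For any rooted tree with legs, any real couplings and zero fields, and any
observable $F$, both $\la F\ra_w-\la F\ra$ and $\la F\ra_{w_+}-\la F\ra$ tend to
zero.
\end{lemma}

\begin{proof}
Call a weight $w$ stable if $\la F\ra_w-\la F\ra\to0$. Fix $J_0\ne0$ in the
support of $J$ and put $\gamma_0=\beta J_0$.

\emph{Step 1: all couplings equal to $\gamma_0$ and all fields equal to
$\beta h$.} Let $v=|V|$. Consider the model on $N+v$ vertices with a Poisson
number of edges, of mean $2\alpha/N$, on each unordered pair. Its restriction to
$[N]$ is our model, apart from self-loops, which play no role. Let $\Phi$ be the
Gibbs average of $F$ in this larger system. It is bounded and invariant under
relabelling of the vertices.

Fix $\delta>0$. For an injection $\phi:V\to[N+v]$, let $\mathcal{E}_\phi$ be the
event that the edges meeting $\phi(V)$ are exactly the following: one for each
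edge of the tree, and one from $\phi(x(\ell))$ to the complement of $\phi(V)$
for each leg, all with couplings within $\delta$ of $J_0$. Its probability $p$
is of order $N^{1-v}$. So $Z=\sum_\phi\mathbf{1}_{\mathcal{E}_\phi}$ has mean of
order $N$.

If $\phi$ and $\phi'$ have disjoint images, the two events depend on common
variables only through the $v^2$ pairs between the images. These pairs are empty
with probability $1-O(1/N)$, independently of the edges inside the images, so
the joint probability is $p^2(1+O(1/N))$. If the images intersect and their
union has $k$ vertices, the two events force this union to be connected. Such
pairs contribute $O(N^kN^{1-k})=O(N)$ to $\mathbb{E}Z^2$. Thus
$\mathrm{Var}\,Z=O(N)$, and by symmetry
\[
\mathbb{E}[\Phi\mid\mathcal{E}_\phi]=\frac{\mathbb{E}[Z\Phi]}{\mathbb{E}Z}
=\mathbb{E}\Phi+o(1).
\]
For a single vertex without legs, the variance bound shows that the fraction of
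isolated vertices converges to a positive constant. Counting $v$-tuples of
isolated vertices, we get in the same way
$\mathbb{E}[\Phi\mid\phi(V)\text{ is isolated}]=\mathbb{E}\Phi+o(1)$.

Now take $\phi(V)=\{N+1,\ldots,N+v\}$. The extra spins change each $q_T$ by
$O(1/N)$. Hence the first conditional expectation is
$\la F\ra_w+O(\delta)+o(1)$ and the second is $\la F\ra+o(1)$. Letting
$\delta\to0$ shows that $w$ is stable.

\emph{Step 2: continuation.} As a function of one coupling or field $z$, with
the others real, $w=w'e^z+w''e^{-z}$ with $w',w''\ge0$. In the strip
$|\mathrm{Im}\,z|<\pi/4$ we therefore have $\mathrm{Re}\,w\ge|w|/\sqrt2$, so
$\la F\ra_w$ is holomorphic and bounded by $2^{s/2}\|F\|_\infty$. By Vitali's
theorem, stability for a set of real $z$ with an accumulation point implies
stability for all real $z$. This can be applied to one parameter at a time.

Suppose that $h\ne0$. In Step 1 we may hang a path with $k$ edges from any
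vertex. Summing over its spins adds a field $b_k$ to that vertex, where
\[
b_0=0,\qquad\tanh b_{k+1}=\tanh\gamma_0\,\tanh(\beta h+b_k).
\]
This recursion is an injective strict contraction and $b_1\neq0$, so the $b_k$
are distinct and converge. The lengths can be chosen separately at each vertex.
Hence every tree with couplings $\gamma_0$ and arbitrary real fields is stable.

For any $h$, we may now replace each edge or leg by a path with $k$ edges and
zero fields at its inner vertices. This produces the coupling given by
$\tanh\gamma=(\tanh\gamma_0)^k$, and these values accumulate at zero. So
(\ref{tree}) is stable for all real couplings, with zero fields if $h=0$ and
with arbitrary fields if $h\neq0$.

\emph{Step 3: freezing the root.} If $h\ne0$, send the field at the root to
$+\infty$; then $\la F\ra_w\to\la F\ra_{w_+}$ uniformly in $N$. If $h=0$, then
$w(\sigma)=w_+(\sigma)+w_+(-\sigma)$. Both $\omega$ and $F$ are flip invariant,
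so $\la F\ra_w=\la F\ra_{w_+}$.
\end{proof}

One vertex with two legs gives $w\propto1+\theta\sigma_i\sigma_j$, for any
$\theta\in(-1,1)$. By (\ref{expansion}),
$\sum_{m\ge1}\theta^m\la FC_s^{(m,2)}\ra\to0$. The coefficients do not depend on
$\theta$, so by Vitali's theorem each of them tends to zero. This proves the
quadratic identities of \cite{sb}. Higher powers do not follow in the same way,
because a tree generates a multi-spin interaction only together with
interactions of lower order.

\section{``Enlarging'' stochastic stability}

\subsection{A reservoir of trees}

Define a countable family of rooted trees, called \emph{types}, by three rules:
\begin{itemize}
\item for rational $\theta\in(-1,1)$, the single leg with
$w^\theta_\pm=1\pm\theta\sigma_i$ is a type;
\item if $A$ and $B$ are types, so is $A\vee B$, obtained by identifying the
roots of independent copies, with $w_\pm^{A\vee B}=w_\pm^Aw_\pm^B$;
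\item if $A$ is a type and $\epsilon\in(0,1)$ is rational, so is $A^\epsilon$,
obtained by joining a new root to the old one, with
$w_\pm^{A^\epsilon}=w_\pm^A+\epsilon w_\mp^A$.
\end{itemize}
Up to constant factors these are the weights of Lemma \ref{trees}. Put
$r_A=w_-^A/w_+^A$, and let $\rho_A\ge1$ be a constant with $r_A\le\rho_A$.

List the types as $A_1,A_2,\ldots$ For each $k\le L$, take an independent
Poisson number, of mean $L$, of copies of $A_k$. Multiply the Boltzmann factor
by the weights $w_+$ of all these copies, and call the resulting quenched
average $\la\cdot\ra^*$. Given the numbers of copies, the total weight is the
$w_+$ of a single tree. So Lemma \ref{trees} gives
\begin{equation}\label{same}
\la F\ra^*-\la F\ra\to0\quad\text{for every observable }F
\end{equation}
at fixed $L$. By a diagonal argument on a countable dense set of observables,
(\ref{same}) still holds for some $L=L_N\to\infty$, which we now fix. The
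reservoir thus leaves the limits of all observables unchanged.

It does provide new variables, namely
\[
Q_S^A=\frac1L\sum_{\text{copies of }A}\ \prod_{a\in S}r_A(\sigma^a).
\]
Pass to a subsequence along which the array $(q_S,Q_S^A)_{S,A}$ converges in law
under $\la\cdot\ra^*$, and let $\P$ and $\E$ refer to the limit. The limit is
exchangeable in the replicas, with $Q^A_\emptyset=1$ and
$0\le Q_S^A\le\rho_A^{|S|}$. We call $c(S)=(Q_S^A)_A$ the \emph{profile} of $S$.
Let $\G_S$ be the $\sigma$-algebra generated by $q_T$ and $c(T)$ for
$T\subseteq S$.

Let $S\subseteq[s]$, and let $F$ be a bounded Lipschitz function of finitely
many generators of $\G_{[s]}$. One more copy changes $F$ by $O(1/L)$. So the
Poisson identity $\mathbb{E}[P_Lf(P_L)]=L\,\mathbb{E}f(P_L+1)$ gives
\begin{equation}\label{cavity}
\E[FQ_S^A]=\lim_N\Bigl\la F\prod_{a\in S}r_A(\sigma^a)\Bigr\ra^*_{w_+^A},
\end{equation}
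where $r_A$ and $w_+^A$ belong to the same new copy. The relations between
limiting quantities that we deduce from (\ref{cavity}) extend by approximation
to all bounded $\G_{[s]}$-measurable $F$. In particular, a bound
$|\E[FY]|\le\delta\|F\|_\infty$ for all such $F$ means that
$\E[Y\mid\G_{[s]}]$ has $L^1$ norm at most $\delta$.

\subsection{Streaming equation for the profiles}

\begin{lemma}\label{basic}
(i) $Q_S^{A\vee B}=Q_S^AQ_S^B$ almost surely.

(ii) For $S\subseteq[s]$, bounded $\G_{[s]}$-measurable $F$ and rational
$0<\epsilon<1/\rho_A$,
\begin{equation}\label{stream}
\E[FQ_S^{A^\epsilon}]=\sum_{T\subseteq[s]}\epsilon^{|T\triangle S|}
\sum_{l\ge0}(-\epsilon)^l\binom{s+l-1}{l}
\E\bigl[FQ^A_{T\cup\{s+1,\ldots,s+l\}}\bigr].
\end{equation}

(iii) Almost surely, $q_S$ is a Borel function of $(c(T))_{T\subseteq S}$, and
$c(\{a\})$ does not depend on $a$.

(iv) Let $\I=\G_{\{1\}}$ and $\bar q=\E[q_{12}\mid\I]$. There is one Borel
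function $\kappa$ such that, for all finite $S$, almost surely
\begin{equation}\label{kappa}
\kappa(c(S))=|S|\,\bar q+2\sum_{\{a,b\}\subseteq S}q_{ab}.
\end{equation}
\end{lemma}

\begin{proof}
(i) Applying the Poisson identity twice to $FQ_S^AQ_S^B$ adds one copy of $A$
and one of $B$. The result is the right side of (\ref{cavity}) for $A\vee B$.
Hence $Q_S^{A\vee B}-Q_S^AQ_S^B$ is orthogonal to every $F$, including itself.

(ii) We have $w_+^{A^\epsilon}=w_+^A(1+\epsilon r_A)$ and
$w_-^{A^\epsilon}=w_+^A(\epsilon+r_A)$. Let $\omega_A,\Omega_A$ be the Gibbs
averages with the reservoir and the extra weight $w_+^A$. Then (\ref{cavity})
for $A^\epsilon$ reads
\[
\E[FQ_S^{A^\epsilon}]=\lim_N\mathbb{E}\,
\frac{\Omega_A\bigl(F\prod_{a\in S}(\epsilon+r_A(\sigma^a))
\prod_{b\in[s]\setminus S}(1+\epsilon r_A(\sigma^b))\bigr)}
{(1+\epsilon\,\omega_A(r_A))^s}.
\]
Expand as in (\ref{expansion}). The series converges uniformly in $N$, and
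(\ref{cavity}) for $A$, with $s+l$ replicas, identifies each term.

(iii) For a leg with $\theta\ne0$ we have
$r_\theta=(1+\theta^2-2\theta\sigma_i)/(1-\theta^2)$, so $\sigma_i$ is an affine
function of $r_\theta$. The reservoir average $q_S^\theta$ of
$\prod_{a\in S}\sigma_i^a$ over the copies of this leg is therefore a linear
combination of the $Q_T^\theta$, $T\subseteq S$. Since $w^\theta_+=1+O(\theta)$,
(\ref{cavity}) gives
\begin{equation}\label{weakleg}
\E|q_S^\theta-q_S|=O(\theta).
\end{equation}
This proves the first claim. For the second, take $S=\emptyset$ and $s=1$ in
(\ref{stream}). The left side is $\E F$, so the first order in $\epsilon$ gives
$\E[F(Q_1^A-Q_2^A)]=0$. The choice $F=Q_1^A$ and exchangeability yield
$\E(Q_1^A-Q_2^A)^2=0$.

(iv) Expanding $\prod_{a\in S}(1+(r_\theta(\sigma^a)-1))$, with
$r_\theta-1=-2\theta\sigma_i+O(\theta^2)$, and using (\ref{weakleg}), we get
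\[
Q_S^\theta-1=\sum_{a\in S}(Q_a^\theta-1)
+4\theta^2\sum_{\{a,b\}\subseteq S}q_{ab}+O(\theta^3)\quad\text{in }L^1 .
\]
For one replica, the right side of (\ref{cavity}) is the limit of
$\mathbb{E}[\omega(F(1-\theta\sigma_i))/(1+\theta\omega(\sigma_i))]$, computed
with the reservoir. So for bounded $\I$-measurable $F$,
\[
\E[FQ_1^\theta]=\E\bigl[F\bigl(1-\theta(q_1+q_2)
+\theta^2(q_{12}+q_{23})\bigr)\bigr]+O(\theta^3)\|F\|_\infty .
\]
By (iii), $F$ is invariant under permutations of replicas, so
$\E[Fq_{23}]=\E[Fq_{12}]$. Hence
$Q_1^\theta+Q_1^{-\theta}-2=4\theta^2\bar q+O(\theta^3)$ in $L^1$. It follows
that $(Q_S^\theta+Q_S^{-\theta}-2)/(4\theta^2)$ is within $O(\theta)$ of the
right side of (\ref{kappa}) in $L^1$. Define $\kappa$ as the upper limit of this
ratio along $\theta=2^{-k}$, where the convergence is almost sure.
\end{proof}

From here on we replace $\P$ by its regular conditional law given $\I$. By
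(iii), this preserves exchangeability. It also preserves (\ref{stream}), since
$F$ may contain any bounded $\I$-measurable factor and countably many $F$
suffice. Thus, for almost every conditional law, all the relations above hold,
and $c(\{a\})$ and $\bar q$ are constants. To prove Theorem \ref{structure} it
suffices, by (\ref{same}), to construct under each such law an array $R$ for
which $(R,q)$ is reproducible.

\subsection{Adding and removing a replica}

Let $S\subseteq[s]$ with $|S|=m\ge1$. Consider the random signed measure on
profiles
\begin{equation}\label{M}
M_S=\sum_{a\in S}\delta_{c(S\setminus a)}
+\sum_{b\in[s]\setminus S}\delta_{c(S\cup b)}
-s\,\P\bigl(c(S\cup\{s+1\})\in\cdot\mid\G_{[s]}\bigr).
\end{equation}

\begin{lemma}\label{measure}
Almost surely, $M_S$ does not depend on $s$ and is a measurable function of
$c(S)$.
\end{lemma}

\begin{proof}
Write $y_A$ for the coordinates of a profile $y$. To first order in $\epsilon$,
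(\ref{stream}) says that
\[
\E\Bigl[F\,\frac{Q_S^{A^\epsilon}-Q_S^A}{\epsilon}\Bigr]
=\E\Bigl[F\int y_A\,M_S(dy)\Bigr]+O(\epsilon)\|F\|_\infty .
\]
Hence $\int y_A\,M_S(dy)$ is the $L^1$ limit of
$(Q_S^{A^\epsilon}-Q_S^A)/\epsilon$, which is a function of $c(S)$ and does not
involve $s$. The total mass of $M_S$ is zero. By Lemma \ref{basic}(i), $M_S$ is
carried by the compact set on which $0\le y_A\le\rho_A^{m+1}$ and
$y_{A\vee B}=y_Ay_B$. On this set the constants and the coordinates span an
algebra that separates points. By the Stone-Weierstrass theorem their integrals
determine $M_S$.
\end{proof}

Let $\nu_S$ be the conditional law of $c(S\cup b)$, for $b\notin S$, given
$\G_S$. After relabelling we can take $s=m$ in (\ref{M}), so that
\begin{equation}\label{M2}
M_S=\sum_{a\in S}\delta_{c(S\setminus a)}-m\,\nu_S .
\end{equation}
Comparing (\ref{M}) with (\ref{M2}) gives an urn rule,
\begin{equation}\label{urn}
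\P\bigl(c(S\cup\{s+1\})\in\cdot\mid\G_{[s]}\bigr)
=\frac1s\Bigl(m\,\nu_S+\sum_{b\in[s]\setminus S}\delta_{c(S\cup b)}\Bigr).
\end{equation}
For $m=1$ the measure $\nu_S$ is nonrandom. Then (\ref{urn}) is the GG identity
for every function of the pair profile, with conditioning on all of $\G_{[s]}$.
By (\ref{kappa}), $q_{ab}$ is such a function. So $(q_{ab})$, with unit
diagonal, is a GG array, and $q_{ab}\ge0$ by (\ref{known}).

Suppose that $\bar q=0$. Then $q_{ab}=0$ for $a\neq b$, and Bessel's inequality
gives $\sum_{b\notin T}q_{T\cup b}^2\le1$ for every finite $T$. By
exchangeability $q_{T\cup b}=0$. The law is then reproducible with $R_{ab}=0$
for $a\ne b$. We may therefore assume that $\bar q>0$. In this case the two
terms in (\ref{M2}) can be told apart.

\begin{lemma}\label{deck}
Almost surely, $c(S)$ determines the multiset $\{c(S\setminus a):a\in S\}$. It
therefore also determines the multiset of the profiles of all pairs in $S$.
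\end{lemma}

\begin{proof}
By (\ref{kappa}) and $q_{ab}\ge0$, adding a replica raises $\kappa$ by at least
$\bar q$, and removing one lowers it by at least $\bar q$. Hence
$\sum_a\delta_{c(S\setminus a)}$ is the restriction of $M_S$ to
$\{y:\kappa(y)<\kappa(c(S))\}$. By Lemma \ref{measure} it is a function of
$c(S)$. The second claim follows by induction on $m$, since each pair lies in
$m-2$ of the sets $S\setminus a$.
\end{proof}

\subsection{Reproducibility of the multi-overlaps}

Define $R_{aa}=1$ and
\[
R_{ab}=\sum_{k\ge1}2^{-k}\rho_{A_k}^{-2}\,Q_{ab}^{A_k}\in[0,1],\qquad a\ne b .
\]
Let $\lambda_b$ be finitely many real numbers. In the limit, the reservoir
average of $(\sum_b\lambda_br_A(\sigma^b))^2$ is at most
$\sum_{b\ne b'}\lambda_b\lambda_{b'}Q^A_{bb'}+\rho_A^2\sum_b\lambda_b^2$. This
quadratic form is thus nonnegative for every $A$, and $R$ is positive
semidefinite. The Cauchy-Schwarz inequality over the copies of $A=A_k$ also
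gives, for $|S|=m$,
\begin{equation}\label{CS}
\Bigl(\sum_{b\notin S}\lambda_bQ^A_{S\cup b}\Bigr)^2
\le\Gamma\sum_{b,b'\notin S}\lambda_b\lambda_{b'}R_{bb'},
\qquad\Gamma=2^k\rho_A^{2m+2}.
\end{equation}

By (\ref{urn}), $R$ is a GG array, hence ultrametric. For each $u$, the relation
``$a=b$ or $R_{ab}\ge u$'' divides the replicas into \emph{$u$-clusters}. Put
$\zeta_u=\P(R_{12}<u)$. For a $u$-cluster $B$ of $[s]$, (\ref{urn}) gives
\begin{equation}\label{join}
\P(s+1\text{ joins }B\mid\G_{[s]})=(|B|-\zeta_u)/s .
\end{equation}
For $b\notin S$ put $t_b=\max_{a\in S}R_{ab}$, and call a maximizer a
\emph{nearest neighbour} of $b$. The next lemma says that $c(S\cup b)$ depends
continuously on the point where $b$ branches off the tree of $S$.

\begin{lemma}\label{holder}
Almost surely, if $b,b'\notin S$ have a common nearest neighbour in $S$, then
\[
(Q^A_{S\cup b}-Q^A_{S\cup b'})^2\le8\Gamma\,|t_b-t_{b'}| .
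\]
\end{lemma}

\begin{proof}
Let $S=[m]$. Fix $a\in S$ and rationals $0\le t<\tau$ with $\zeta_\tau>0$.
Suppose that the $t$-cluster of $a$ in $[s]$ consists of $j$ different
$\tau$-clusters. By (\ref{join}), the conditional probability that $s+1$ joins
this $t$-cluster and starts a new $\tau$-cluster is
\begin{equation}\label{new}
(j\zeta_\tau-\zeta_t)/s ,
\end{equation}
which is positive if $j\ge2$.

Let $E_k$ be the event that each of $m+1,\ldots,m+k$ lies in the $t$-cluster of
$a$ and is alone in its $\tau$-cluster of $[m+k]$. Condition on the value $j$
found in $S$, and suppose that $E_2$ has positive probability. On $E_k$, by
(\ref{new}), $\P(E_{k+1}\mid\G_{[m+k]})$ is a positive constant. The laws of
$(Q^A_{S\cup\{m+i\}})_{i\le k}$ given $E_k$ are therefore consistent as $k$
grows. They are also exchangeable, so they define an infinite exchangeable
sequence $(\xi_i)$.

On $E_k$ the overlaps among the new replicas lie in $[t,\tau)$. Apply (\ref{CS})
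with $\lambda=1/n$ on one set of $n$ new replicas and $\lambda=-1/n$ on a
disjoint one. Almost surely, the averages of $\xi_i$ over any two disjoint sets
of $n$ indices differ by at most $(2\Gamma(\tau-t+1/n))^{1/2}$. By de Finetti's
theorem, every neighbourhood of $\xi_1$, and of $\xi_2$, contains infinitely
many terms of the sequence. Hence $(\xi_1-\xi_2)^2\le2\Gamma(\tau-t)$. In other
words,
\begin{equation}\label{far}
(Q^A_{S\cup\{m+1\}}-Q^A_{S\cup\{m+2\}})^2\le2\Gamma(\tau-t)
\quad\text{almost surely on }E_2 .
\end{equation}

Now let $b=m+1$ and $b'=m+2$ have the common nearest neighbour $a$, with
$t_b,t_{b'}\in[t,\tau)$. This event is null unless $\zeta_\tau>0$. By
(\ref{new}), with positive conditional probability given $\G_{[m+2]}$, replica
$m+3$ joins the $t$-cluster of $a$ and starts a new $\tau$-cluster. In that case
(\ref{far}) applies to both pairs $(b,m+3)$ and $(b',m+3)$, so that
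$(Q^A_{S\cup b}-Q^A_{S\cup b'})^2\le8\Gamma(\tau-t)$. This inequality is
$\G_{[m+2]}$-measurable, so it holds almost surely on the event considered. It
remains to let $a$, $t$ and $\tau$ vary.
\end{proof}

A profile is symmetric in the replicas, so it does not say directly on which
branch a new replica lies. We avoid this ambiguity by choosing which replica is
regarded as new. For an ultrametric matrix on $S\cup b$ and $a\in S$, put
\[
B_u(b)=\{a'\in S:R_{a'b}>u\},\qquad
[a]_u=\{a\}\cup\{a'\in S\setminus a:R_{aa'}>u\}.
\]
Each $B_u(b)$ is either empty or one of the classes $[a]_u$. Call $b$
\emph{light} for $S$ if, for every $a\in S$, we have $|B_u(b)|<|[a]_u|$ at
$u=R_{ab}$.

\begin{lemma}\label{light}
(i) Every ultrametric set $T$ with $|T|\ge2$ contains some $b$ that is light for
$T\setminus b$.

(ii) Let $S\cup b$ and $S\cup b'$ be ultrametric extensions of the same $R_S$,
with $b$ light. If the multisets $\{R_{ab}:a\in S\}$ and $\{R_{ab'}:a\in S\}$
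coincide, then $R_{ab}=R_{ab'}$ for all $a\in S$.

(iii) If $b$ and $b'$ are both light for $S$, they have a common nearest
neighbour.
\end{lemma}

\begin{proof}
(i) Let $u$ be the smallest overlap in $T$. Split $T$ into the classes of the
relation $R>u$ and keep a smallest class. Repeat until one element $b$ is left.
Any $a\ne b$ is discarded at the step with $u=R_{ab}$, and at that step
$|B_u(b)|+1\le|[a]_u|$.

(ii) and (iii) Suppose that $B_u(b)$ and $B_u(b')$ are nonempty and different.
Take $a$ in the first and $a'$ in the second, and put $t=R_{aa'}\le u$.
Ultrametricity gives $R_{a'b}=R_{ab'}=t$, $B_t(b)=[a]_t$ and $B_t(b')=[a']_t$.
Since $b$ is light, $|B_t(b)|<|B_t(b')|$. In case (ii) this contradicts the
equality of the multisets. In case (iii) it contradicts the same inequality with
$b$ and $b'$ exchanged.

So for each $u$ the two sets are equal or one of them is empty. In case (ii)
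they have the same size, hence are always equal. In case (iii), say
$t_b\le t_{b'}$. A nearest neighbour of $b'$ belongs to $B_u(b')=B_u(b)$ for all
$u<t_b$, so it is also a nearest neighbour of $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
We show by induction on $|S|$ that $c(S)$ is almost surely a function of $R_S$.
By Lemma \ref{basic}(iii), the same is then true of $q_S$. For $|S|=1$ the
profile is constant. Assume the claim up to size $m$ and let $S=[m]$. Then
$\G_S=\sigma(R_S)$ up to null sets, so $\nu_S$ is a function of $R_S$.

By Lemma \ref{deck}, $c(S\cup b)$ determines the multiset of the overlaps $R$
over all pairs in $S\cup b$. Together with $R_S$ it thus determines the multiset
$\{R_{ab}:a\in S\}$. Hence it determines $t_b$ and, by Lemma \ref{light}(ii),
whether $b$ is light. Given $R_S$, we can therefore speak of light profiles $y$
and of their level $t(y)$. Let $\mu$ be the image under $y\mapsto(t(y),y_A)$ of
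the restriction of $\nu_S$ to the light profiles. This measure on $\mathbb{R}^2$
depends only on $R_S$.

By (\ref{urn}) with $s=m+1$, the conditional law of
$(c(S\cup\{m+1\}),c(S\cup\{m+2\}))$ given $R_S$ is at least
$\frac{m}{m+1}\,\nu_S\otimes\nu_S$. Lemmas \ref{light}(iii) and \ref{holder}
then give
\[
(x-x')^2\le8\Gamma|t-t'|
\]
for $\mu\otimes\mu$-almost all pairs $(t,x),(t',x')$. This condition is closed,
so it holds for all pairs of points in the support of $\mu$. The support is
therefore the graph of a function.

It follows that, on the event that $m+1$ is light for $[m]$, $Q^A_{[m+1]}$ is
almost surely a function of $R_{[m]}$ and $t_{m+1}$. By exchangeability,
$Q^A_{[m+1]}$ is a function of $R_{[m+1]}$ on the event that $b$ is light for
$[m+1]\setminus b$, for each $b\le m+1$. These events are determined by
$R_{[m+1]}$, and by Lemma \ref{light}(i) at least one of them occurs. As $A$ was
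arbitrary, the induction is complete.
\end{proof}

\subsection{Identities from reproducibility}

We now work under one reproducible law. Every function of multi-overlaps is then
a function of $R$, and only the GG identities are needed.

Let $S\subseteq[s]$, and let $K(S;b)$ be a bounded Borel function of
$R_{S\cup b}$, not necessarily symmetric. Put
$UK(S)=-|S|\,\E[K(S;b)\mid R_S]$. We claim that for bounded $F=F(R_{[s]})$,
\begin{equation}\label{U}
\E\Bigl[F\Bigl(\sum_{b\in[s]\setminus S}K(S;b)-sK(S;s+1)\Bigr)\Bigr]
=\E[F\,UK(S)].
\end{equation}
If $S=\emptyset$, then $K$ is constant and both sides vanish. Otherwise let
$x_b=(R_{ab})_{a\in S}$ and consider the signed measure
\[
\Lambda=s\,\P(x_{s+1}\in\cdot\mid R_{[s]})
-\sum_{b\in[s]\setminus S}\delta_{x_b}
\]
on the set of vectors $x$ that extend $R_S$ ultrametrically. Its total mass is
$|S|$, and by (\ref{GG})
\[
\Lambda\{x:x(a)\ge u\}=\P(R_{12}\ge u)+|\{a'\in S\setminus a:R_{aa'}\ge u\}| .
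\]
The sets $\{x:x(a)\ge u\}$, for $a\in S$ and rational $u$, generate the Borel
$\sigma$-algebra. By ultrametricity any two of them are nested or disjoint. So
these values determine $\Lambda$, which depends only on $R_S$ and not on $s$.
Taking $s=|S|$ after relabelling identifies $\Lambda$ with
$|S|\,\P(x_b\in\cdot\mid R_S)$, and (\ref{U}) follows.

Next let $P=\emptyset$ or $P=\{1\}$. Let $K(P;D)$ be a bounded function of
$R_{P\cup D}$ that is symmetric in the $m$ replicas of $D$. Define $C_s^P[K]$ by
(\ref{C}), with $K(P;\cdot)$ in place of $K$ and with the inner sum restricted
to $D\subseteq[s]\setminus P$. The function $UK$, obtained by integrating out
one replica of $D$, is of the same kind with $m-1$ in place of $m$.

Apply (\ref{U}), with $s+l$ replicas, to each term of index $l$ in $C_s^P[UK]$.
The sums over $b$ produce $m-l$ times the part of index $l$ of $C_s^P[K]$. The
terms with a new replica produce $l+1$ times the part of index $l+1$, because
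$(s+l)\binom{s+l-1}{l}=(l+1)\binom{s+l}{l+1}$. Each part of $C_s^P[K]$ thus
occurs $m$ times, so that $\E[FC_s^P[UK]]=m\,\E[FC_s^P[K]]$. Iterating,
\begin{equation}\label{master}
\E\bigl[F\,C_s^P[K]\bigr]=\frac{U^mK}{m!}\,\E F .
\end{equation}
Here $U^mK$ is a function of $R_P$, hence a constant, and it depends on neither
$s$ nor $F$. If $P=\emptyset$ and $m\ge1$ it vanishes, because the last
application of $U$ carries the factor $|\emptyset|=0$.

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{master}) with $P=\emptyset$, the observable $FC_s[K]$ has mean zero
under every reproducible law, and so under every mixture of them. By Theorem
\ref{structure}, every sequence of sizes has a subsequence along which
$\la FC_s[K]\ra\to0$. This proves (a).

For (b), when $h=0$ we may replace $f$ by its even part, as in Step 3 of Lemma
\ref{trees}. Rescale $f$ so that $f=1+u$ with $\max|u|<1$. Expanding $u$ in
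products of spins shows that each $K_m$ in (\ref{expansion}) is a symmetric
polynomial in the multi-overlaps. It is flip invariant if $u$ is even. Part (a)
and dominated convergence now give (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{spins}]
By the symmetry between sites,
$\la\prod_{i\le k}\prod_{a\in T_i}\sigma_i^a\ra=\la\prod_{i\le k}q_{T_i}\ra+o(1)$.
So a limiting spin array is obtained from the limiting multi-overlaps by
sampling the sites independently, with
$\E[\prod_{a\in T}X_i^a\mid q]=q_T$. If $h\ne0$, the limiting law of $q$ is the
mixture in Theorem \ref{structure}. If $h=0$, it is flip symmetric and agrees
with the mixture on flip invariant functions, so it is the symmetrization of the
mixture.

It remains to check (\ref{FdS}) under a reproducible law. Rescale $g$ to $1+u$
with $\max|u|<1$, expand the left side as in (\ref{expansion}), and average over
the sites given $q$. This gives $\sum_{m\ge0}\E[\tilde F\,C_s^{\{1\}}[K_m]]$,
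where
\[
\tilde F=\E[F\mid q],\qquad
K_m(1;D)=\E\Bigl[\varphi(X_I^1)g(X_I^1)\prod_{b\in D}u(X_I^b)\Bigm|q\Bigr].
\]
By (\ref{master}) the sum is $\E F$ times a constant that depends on neither $s$
nor $F$. The case $s=1$, $F=1$ identifies the constant.
\end{proof}

We can now compare with \cite{sb}. The choice $K=q_{1\ldots2n}^{2(p-1)}$ in
Theorem \ref{main}(a) gives
\[
\lim_{N\to\infty}\la F\,C_s^{(2n,2(p-1))}\ra=0,\qquad n\ge1,\ p\ge2,
\]
for every filled $F$, which is the most general identity proposed there. The
stability assumed in \cite{sb} follows from Theorem \ref{main}(b), by
conditioning on the number and the couplings of the perturbing terms. By
(\ref{expansion}), part (a) covers every term in the expansion of any
perturbation at finitely many random sites.

The family in Theorem \ref{main}(a) is larger than that of \cite{sb}. For
example, put $\Delta_{abc}=q_{ab}q_{bc}q_{ac}$ and take $F=K=\Delta_{123}$. Then
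\[
\lim_{N\to\infty}\bigl\la\Delta_{123}\,
(\Delta_{123}-9\Delta_{124}+18\Delta_{145}-10\Delta_{456})\bigr\ra=0 .
\]
This polynomial is not a linear combination of those in \cite{sb}: each of their
monomials contains a squared multi-overlap, whereas $\Delta_{123}\Delta_{456}$
does not.

\section{Conclusion}

The VB model has only a few parameters, but the local fluctuations of its graph
act as infinitely many independent perturbations. We have shown that these
suffice to impose stochastic stability under arbitrary interactions among
finitely many random sites, all the resulting linear identities, and, up to a
mixture, the MP structure. The conclusions hold at each value of the parameters,
including any points of phase transition. Since $J$ need not be symmetric, they
also apply to the diluted antiferromagnet.

Some questions are not answered here. We have not shown that the mixture in
Theorem \ref{structure} has a single component, or that it is the same along all
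subsequences. This does not affect the linear identities, but the nonlinear ones
(\ref{FdS}) are obtained only within each component. The array $R$ is auxiliary
and, like the internal tree in \cite{fds}, may distinguish more levels than the
pair overlap does. The argument gives no rate of convergence. Finally, Lemma
\ref{trees} uses vertices of all degrees, so random regular graphs would need a
different starting point.

\end{document}
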